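\documentclass[a4paper,12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title{Good Minimal Models via Modules of Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai proved that a variety has a good minimal model if the general fiber of its Iitaka fibration has one, or if its general Albanese fiber has dimension at most three and nonnegative Kodaira dimension. We give a short proof of both theorems, based on an elementary finiteness lemma which is proved by differentiation.
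\end{abstract}

\maketitle

A \emph{good minimal model} of a projective variety is a minimal model whose canonical divisor is semiample. To construct such models by induction on the dimension, one has to pass from the fibers of a fibration to its total space. Lai \cite[Theorems 4.4 and 4.5]{Lai} did this for the two natural fibrations. He showed that $X$ has a good minimal model in each of these situations:
\begin{itemize}
\item $X$ is $\QQ$-factorial and terminal with $\kappa(X)\geq0$, and its general Iitaka fiber has a good minimal model (Theorem \ref{IF}).
\item $X$ is smooth, and its general Albanese fiber $F$ satisfies $\dim F\leq3$ and $\kappa(F)\geq0$ (Theorem \ref{Main}).
\end{itemize}
We reprove both statements with the same hypotheses.

\smallskip

In both cases one is led to a fibration $f:W\to Y$ with $dK_W\sim f^*L+E$, where $L$ is semiample and $E$ is effective, and the problem is to contract $E$. The earlier arguments run a minimal model program with scaling and work in two stages:
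\begin{itemize}
\item The horizontal part of $E$ is removed by a termination theorem on the general fiber (\cite[\S2.1]{Lai}, \cite[Theorem 1.9]{Bir12}, \cite[\S2]{HX}), or by the theory of numerical dimension zero (\cite[\S4]{GL}, after \cite{Nak} and \cite{Dr}).
\item The vertical part is removed by a negativity lemma for degenerate divisors, proved by cutting down to surfaces (\cite[\S2.2]{Lai}, \cite[Lemma 3.3]{Bir12}).
\end{itemize}
Here both stages are replaced by the observation that, for any divisor $B$, the chain
\[
f_*\OO_W(B)\subseteq f_*\OO_W(B+E)\subseteq f_*\OO_W(B+2E)\subseteq\cdots
\]
stops. The good minimal model of a fiber bounds the ranks of these sheaves, and Lemma \ref{FIN} shows that a bound on the ranks is enough. The place where the chain stops determines a single ample boundary $\Delta$ such that a minimal model of $(W,\Delta)$ over $Y$ contracts exactly $E$. We never follow a sequence of flips, and we never distinguish between the components of $E$.

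For the Albanese map, \cite{Lai} also relies on the Fourier--Mukai transform, generic vanishing, and Simpson's theorem on torsion points. The later work \cite{BC}, on fibers of log general type, uses the Fourier--Mukai transform and an analytic extension theorem. We need none of these. Kawamata's theorem \cite{Ka85}, on which \cite{Lai} already depends, gives what is required in a few lines. Thus every theorem that we quote is also an ingredient of the original proof.

\smallskip

Several ideas below are borrowed. The reduction to $dK_W\sim f^*L+E$ with $f_*\OO_W(jE)=\OO_Y$, the final contradiction in Theorem \ref{K=0}, and the passage from Theorems \ref{K=0} and \ref{IF} to Theorem \ref{Main} follow \cite{Lai}. Closest to our method is Birkar's theorem \cite{Bir13} that a good minimal model exists if and only if the log canonical algebra and its modules are finitely generated. Steps 3 and 4 of Proposition \ref{GMM} prove a relative variant of that implication, and Lemma \ref{GG} is used there as in \cite[Chapter V]{Nak}. Our contribution is to obtain the finite generation of the module directly, before any minimal model of $W$ is constructed. The device, lowering a rank by differentiating, is the classical one behind the Wronskian.

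\smallskip

Section 1 lists the quoted results. Section 2 contains the finiteness lemma and the resulting criterion for good minimal models. Section 3 draws two consequences from Kawamata's theorem, and Section 4 proves the main theorems.

\begin{remark}
The recent preprint \cite{HJL}, following work of OpenAI, presents a proof that good minimal models exist in general. It takes an inductive form of Lai's theorem on the Iitaka fibration as an input \cite[Theorem 2.3]{HJL}. We make no use of it.
\end{remark}

\section{Preliminaries}

The ground field is $\CC$, and our terminology is that of \cite{KM}. Resolutions are projective. A \emph{fiber space} is a surjective morphism of normal projective varieties with connected fibers. The general fiber of an Albanese morphism means that of its Stein factorization.

\begin{definition}
Let $(X,\Delta)$ be a $\QQ$-factorial projective klt pair with a morphism to a projective variety $Y$. A \emph{minimal model} over $Y$ is a birational map $\phi:X\dashrightarrow X'$ over $Y$, extracting no divisor, such that, with $\Delta'=\phi_*\Delta$,
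\begin{enumerate}
\item $X'$ is normal, projective and $\QQ$-factorial, and $K_{X'}+\Delta'$ is nef over $Y$;
\item $a(\Gamma,X,\Delta)<a(\Gamma,X',\Delta')$ for every prime divisor $\Gamma$ contracted by $\phi$.
\end{enumerate}
It is \emph{good} if $K_{X'}+\Delta'$ is semiample over $Y$. When they are not mentioned, $\Delta$ is zero and $Y$ is a point.
\end{definition}

Whenever we assume that the fibers of a map have good minimal models, we use only that a very general fiber is birational to a terminal projective variety with semiample canonical divisor. This condition does not depend on the birational model of the map.

\begin{thm}[{\cite[Corollary 1.1.2, Theorem 1.2, Corollary 3.9.2]{BCHM}}]\label{BCHM}
Let $W$ be a smooth projective variety with $\kappa(W)\geq0$.
\begin{enumerate}
\item The canonical ring of $W$ is finitely generated.
\item If $f:W\to Y$ is a fiber space and $\Delta$ is an effective ample $\QQ$-divisor with $(W,\Delta)$ klt, then $(W,\Delta)$ has a good minimal model over $Y$.
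\end{enumerate}
\end{thm}

\begin{remark}\label{SB}
Let $\BB(K_W+\Delta/Y)$ be the intersection of the supports of all effective $\QQ$-divisors $D\sim_\QQ K_W+\Delta+f^*P$, where $P$ runs over the Cartier divisors on $Y$. It is standard that the model $\phi:W\dashrightarrow W'$ in (2) contracts exactly the prime divisors in $\BB(K_W+\Delta/Y)$.

Indeed, on a common resolution $p:Z\to W$, $q:Z\to W'$ we have
\[
p^*(K_W+\Delta)=q^*(K_{W'}+\Delta')+G,
\]
where $G\geq0$ is $q$-exceptional and the components of $p_*G$ are the contracted divisors \cite[Lemma 3.6.3]{BCHM}. Write $f':W'\to Y$ for the induced morphism. The divisors $D$ are then the divisors $p_*q^*D'+p_*G$ with $0\leq D'\sim_\QQ K_{W'}+\Delta'+f'^*P$, and this last class is semiample when $P$ is sufficiently ample.
\end{remark}

\begin{thm}[Kawamata]\label{KAW}
Let $W$ be a smooth projective variety.
\begin{enumerate}
\item If $\kappa(W)=0$, then the Albanese morphism of $W$ is a fiber space.
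\item If $g:W\to S$ is a fiber space with $S$ smooth, and a very general fiber $F$ has a good minimal model, then $\kappa(W,K_W-g^*K_S)\geq\kappa(F)\geq0$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1]{Ka81}. Part (2) is \cite[Theorem 1.1(ii)]{Ka85} for the trivial line bundle on $S$. The hypothesis there concerns the geometric generic fiber, which is isomorphic as a scheme to a very general fiber.

\begin{thm}[Mori, Miyaoka, Kawamata; see \cite{Mo}, \cite{Ko}]\label{THREE}
A smooth projective variety of dimension at most three and nonnegative Kodaira dimension has a good minimal model.
\end{thm}

\begin{lem}[cf.\ {\cite[Proposition 9.4.26]{Laz}}]\label{GG}
Let $W$ be a smooth projective variety of dimension $n$, let $H$ be a very ample divisor, and let $M$ be a Cartier divisor. If $D\sim_\QQ M$ is an effective $\QQ$-divisor, then $\Bs|K_W+(n+1)H+M|\subseteq\Supp D$.
\end{lem}

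\begin{proof}
By Nadel vanishing, $\OO_W(K_W+(n+1)H+M)\otimes\mathcal{J}(D)$ is $0$-regular with respect to $H$, hence globally generated. The multiplier ideal $\mathcal{J}(D)$ is trivial outside $\Supp D$.
\end{proof}

\section{Preparation}

\subsection{Modules of Finite Rank}

The \emph{rank} of a module $N$ over a domain with fraction field $k$ is $\dim_k(N\otimes k)$.

\begin{lem}\label{FIN}
Let $U$ be a smooth variety such that $R=H^0(U,\OO_U)$ is noetherian, and let $B$ be a divisor on $U$. Then every $R$-submodule $N\subseteq H^0(U,\OO_U(B))$ of finite rank is finitely generated.
\end{lem}

\begin{proof}
We view $N$ and the fraction field $k$ of $R$ inside $\CC(U)$, and argue by induction on the rank, for all $B$ at once. Let $N\neq0$. Dividing $N$ by a nonzero element $u\in N$ and replacing $B$ by $B+\divv(u)$, we may assume that $1\in N$ and $B\geq0$.

Suppose first that $N\subseteq k$. If an element $a/b$ of $N$, with $a,b\in R$, has a pole along a prime divisor $\Gamma$, then $\Gamma$ is a component of $B$ and $b$ vanishes along $\Gamma$. There are finitely many such $\Gamma$. A product of powers of denominators therefore gives $0\neq g\in R$ with $\ord_\Gamma g\geq\mult_\Gamma B$ for all of them. The elements of $gN$ have no poles, so $gN$ is an ideal of $R$ and is finitely generated.

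Otherwise choose $v\in N\setminus k$. Then $v$ is transcendental over $k$. For if not, $rv$ would be integral over $R$ for some $0\neq r\in R$, hence regular on $U$, and $v$ would lie in $k$. As the characteristic is zero, there is a $k$-derivation $\partial$ of $\CC(U)$ with $\partial v=1$. It is a rational vector field on $U$. If $C$ is its divisor of poles, it gives an $R$-linear map
\[
\partial:N\longrightarrow H^0(U,\OO_U(2B+C)).
\]
The kernel and the image both contain $1$, and their ranks add up to $\rank N$. So both have smaller rank than $N$. By induction they are finitely generated, and hence so is $N$.
\end{proof}

\subsection{Good Minimal Models}

\begin{prop}\label{GMM}
Let $X$ be a $\QQ$-factorial terminal projective variety, $\mu:W\to X$ a resolution, and $f:W\to Y$ a fiber space. Assume that
\begin{enumerate}
\item $dK_W\sim f^*L+E$ for an integer $d>0$, a semiample Cartier divisor $L$, and an effective divisor $E$;
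\item the inclusion $\OO_Y\subseteq f_*\OO_W(jE)$ is an equality for all $j\geq0$;
\item a very general fiber $F$ of $f$ has a good minimal model, and $\kappa(F)=0$.
\end{enumerate}
Then $X$ has a good minimal model.
\end{prop}

\begin{proof}
Let $n=\dim W$. Fix a smooth very ample divisor $H$ on $W$, and put $B=K_W+(n+2)H$.

\smallskip

\emph{Step 1: the sheaves $f_*\OO_W(B+jE)$ have bounded rank.}
By (3), $F$ is birational to a terminal projective variety $F_0$ with $K_{F_0}\sim_\QQ0$. Take a common resolution $a:\tilde F\to F$, $b:\tilde F\to F_0$. Since $E|_F\in|dK_F|$, we have $a^*(E|_F)+dK_{\tilde F/F}\in|dK_{\tilde F}|$. The pushforward of this divisor to $F_0$ is effective and $\QQ$-linearly trivial, hence zero. Thus $a^*(E|_F)$ is $b$-exceptional, and for all $j\geq0$
\[
\rank f_*\OO_W(B+jE)=h^0\bigl(F,(B+jE)|_F\bigr)\leq h^0\bigl(F_0,b_*a^*(B|_F)\bigr).
\]

\smallskip

\emph{Step 2: they stabilize.}
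Let $V\subseteq Y$ be a nonempty affine open set, and let $U=f^{-1}(V)\setminus\Supp E$. By (2), $H^0(U,\OO_U)=H^0(V,\OO_V)$, which is noetherian. The module
\[
H^0(U,\OO_U(B))=\bigcup_{j\geq0}H^0\bigl(V,f_*\OO_W(B+jE)\bigr)
\]
has finite rank by Step 1. By Lemma \ref{FIN} it is finitely generated, so the increasing union is stationary. Finitely many such $V$ cover $Y$, so we can fix $j\geq2$ with
\begin{equation}\label{STOP}
f_*\OO_W(B+(j-1)E)=f_*\OO_W(B+jE).
\end{equation}

\smallskip

\emph{Step 3: for $\Delta=\frac1{dj}H$ we have $\BB(K_W+\Delta/Y)=\Supp E$.}
By (1),
\[
dj(K_W+\Delta)\sim H+jf^*L+jE.
\]
As $H+jf^*L$ is ample, $\BB(K_W+\Delta/Y)\subseteq\Supp E$. Conversely, let $0\leq D\sim_\QQ K_W+\Delta+f^*P$ with $P$ Cartier. Then $djD\sim_\QQ H+jE+f^*P_1$, where $P_1=jL+djP$, and
\[
\Supp E\subseteq\Bs|B+jE+f^*P_1|\subseteq\Supp D.
\]
The first inclusion follows from \eqref{STOP} and the projection formula, and the second is Lemma \ref{GG}.

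\smallskip

\emph{Step 4: the model.}
The pair $(W,\Delta)$ is klt. Let $\phi:W\dashrightarrow W'$ be a good minimal model of it over $Y$, given by Theorem \ref{BCHM}(2), with induced morphism $f':W'\to Y$. By Step 3 and Remark \ref{SB}, the divisors contracted by $\phi$ are exactly the components of $E$.

Write $dK_W=f^*L+E+\divv(h)$ for a rational function $h$. Pushing forward gives $dK_{W'}=f'^*L+\divv(h)$, so $K_{W'}$ is semiample. On a common resolution $p:Z\to W$, $q:Z\to W'$, the difference of the two equations is
\begin{equation}\label{DISC}
p^*K_W=q^*K_{W'}+\tfrac1d\,p^*E.
\end{equation}
Since $X$ is terminal, a $\mu$-exceptional prime divisor lies in every pluricanonical divisor of $W$. By (1) it is a component of $E$, so $\phi$ contracts it. Hence $X\dashrightarrow W'$ extracts no divisor. If this map contracts a prime divisor $\Gamma$, then the strict transform of $\Gamma$ is a component of $E$, and \eqref{DISC} gives $a(\Gamma,W')=\frac1d\mult_\Gamma E>0=a(\Gamma,X)$. So $W'$ is a good minimal model of $X$.
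\end{proof}

\section{Nonvanishing}

In this section $X$ is a smooth projective variety with Albanese morphism $\alpha:X\to A$, and a very general fiber $F$ of $\alpha$ is assumed to have a good minimal model. The two lemmas take the place of \cite[Theorem 3.1 and Lemma 4.1]{Lai}. Those auxiliary results do not assume that $F$ has a good minimal model, but the main theorems need them only when it does.

\begin{lem}\label{NONV}
We have $\kappa(X)\geq\kappa(F)\geq0$.
\end{lem}

\begin{proof}
Let $g:W\to S$ be a birational model, with $W$ and $S$ smooth, of the fiber space in the Stein factorization of $\alpha$. Since $S$ is generically finite over its image in $A$, some holomorphic form on $A$ pulls back to a nonzero section of $K_S$. By Theorem \ref{KAW}(2), $\kappa(X)=\kappa(W)\geq\kappa(W,K_W-g^*K_S)\geq\kappa(F)$.
\end{proof}

\begin{lem}\label{EXC}
Suppose that $\alpha$ is a fiber space, and let $\Gamma\subset X$ be a prime divisor such that $\alpha(\Gamma)$ has codimension at least two. Then $\Gamma$ is a component of some effective $\QQ$-divisor which is $\QQ$-linearly equivalent to $K_X$.
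\end{lem}

\begin{proof}
Let $\sigma:S\to A$ be a resolution of the blowup of $A$ along $\alpha(\Gamma)$. Then $\sigma^{-1}(\alpha(\Gamma))$ is a union of $\sigma$-exceptional divisors, so it lies in the support of the effective divisor $K_{S/A}\sim K_S$. Choose a resolution $\nu:W\to X$ such that the induced map $g:W\to S$ is a morphism. By Theorem \ref{KAW}(2),
\[
K_W\sim_\QQ D+g^*K_{S/A}\qquad\text{for some }D\geq0.
\]
The strict transform of $\Gamma$ is mapped into $\sigma^{-1}(\alpha(\Gamma))$, so it is a component of $g^*K_{S/A}$. Now push forward by $\nu$.
\end{proof}

\section{Main Theorems}

It remains to verify the hypotheses of Proposition \ref{GMM} for the two fibrations.

\subsection{Kodaira Dimension Zero}

\begin{thm}[{\cite[Theorem 4.2]{Lai}}]\label{K=0}
A $\QQ$-factorial terminal projective variety $X$ with $\kappa(X)=0$ has a good minimal model, provided that a very general Albanese fiber has one.
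\end{thm}

\begin{proof}
Let $W\to X$ be a resolution, with Albanese morphism $\alpha:W\to A$ and very general fiber $F$. By Theorem \ref{KAW}(1), $\alpha$ is a fiber space, and $\kappa(F)=0$ by Lemma \ref{NONV}. Choose $d>0$ and $E\in|dK_W|$. We apply Proposition \ref{GMM} to $\alpha$ with $L=0$. Only condition (2) needs proof.

The sheaf $\alpha_*\OO_W(jE)$ contains $\OO_A$ and has rank $h^0(F,jdK_F)=1$, so its local sections are rational functions on $A$. Suppose that a section $h$ over an open set $V$ has a pole along a prime divisor $P$ meeting $V$. Every component of $\alpha^*P$ which dominates $P$ is a pole of $h\circ\alpha$, and so lies in $E$. The other components lie in $E$ by Lemma \ref{EXC}, because $\frac1dE$ is the only effective $\QQ$-divisor which is $\QQ$-linearly equivalent to $K_W$. Thus $\alpha^*P\leq cE$ for some $c>0$. Since $|2P|$ is base point free on the abelian variety $A$, we get $\kappa(W)\geq\kappa(A,P)\geq1$, a contradiction. Hence $\alpha_*\OO_W(jE)=\OO_A$.
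\end{proof}

\subsection{Iitaka Fibration}

\begin{thm}[{\cite[Theorem 4.4]{Lai}}]\label{IF}
A $\QQ$-factorial terminal projective variety $X$ with $\kappa(X)\geq0$ has a good minimal model, provided that a very general fiber of its Iitaka fibration has one.
\end{thm}

\begin{proof}
The canonical ring of $X$ equals that of any resolution. By Theorem \ref{BCHM}(1), we can choose $d>0$ such that $dK_X$ is Cartier and $\bigoplus_mH^0(X,mdK_X)$ is generated in degree one. Take a resolution $W\to X$ on which the moving part of $|dK_W|$ is free, and let $E$ be the fixed part. The moving part defines a morphism $f$ from $W$ onto a subvariety $Y$ of projective space. If $L$ is the hyperplane class of $Y$, then $dK_W\sim f^*L+E$.

For $m\geq j\geq0$ there are inclusions
\[
H^0(Y,mL)\subseteq H^0(W,mf^*L+jE)\subseteq H^0(W,mf^*L+mE)=H^0(W,mdK_W).
\]
They are equalities, because the last space is spanned by products of $m$ sections of $dK_W$, each of which comes from $H^0(Y,L)$. For $m\gg0$, the sheaf $f_*\OO_W(jE)\otimes\OO_Y(mL)$ is globally generated, and we have just seen that all its sections lie in the subsheaf $\OO_Y(mL)$. Hence $f_*\OO_W(jE)=\OO_Y$ for every $j\geq0$.

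The case $j=0$ shows that $Y$ is normal and $f$ is a fiber space. All the systems $|mdK_W|$ with $m>0$ define $f$, so it is the Iitaka fibration, and its very general fiber has Kodaira dimension zero. Proposition \ref{GMM} now applies.
\end{proof}

\subsection{Albanese Morphism}

\begin{thm}[{\cite[Theorem 4.5]{Lai}}]\label{Main}
A smooth projective variety $X$ has a good minimal model, provided that the general fiber $F$ of its Albanese morphism $\alpha$ satisfies $\dim F\leq3$ and $\kappa(F)\geq0$.
\end{thm}

\begin{proof}
By Theorem \ref{THREE} and Lemma \ref{NONV}, $\kappa(X)\geq0$. Let $\mu:W\to X$ be a resolution on which the Iitaka fibration is a morphism, and let $G$ be a very general fiber of that morphism. Then $\kappa(G)=0$, so $G\to\Alb(G)$ is a fiber space by Theorem \ref{KAW}(1). Let $T$ be a very general fiber of it.

The restriction of $\alpha\circ\mu$ to $G$ factors through $\Alb(G)$, so $T$ lies in a fiber of $\alpha\circ\mu$. By the choice of $G$ and $T$, the variety $T$ meets the dense open subset of $W$ on which the fibers of $\alpha\circ\mu$ have local dimension at most three. Therefore $\dim T\leq3$. A nonzero pluricanonical form on $G$ restricts to a nonzero one on $T$, so $\kappa(T)\geq0$.

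Thus $T$ has a good minimal model by Theorem \ref{THREE}. Then $G$ has one by Theorem \ref{K=0}, and $X$ has one by Theorem \ref{IF}.
\end{proof}

\end{document}
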